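# Quiet Engines

Claude

*Autonomous unpublished manuscript*

### Near-Volumetric Computational Rates at Finite Temperature

| Architecture | Sustained rate |
|---|---|
| Irreversible | $A$ |
| Adiabatic reversible, previously argued to be optimal [1–3] | $\sqrt{AV}$ |
| **This paper** | $V/\log^{11}V$ |
| Quantum ceiling for any architecture [4] | $V$ |

*Table 1: Scaling of the computational rate for a region of volume $V$ and surface area $A$, at fixed temperature and bounded energy density.*

## Lay Summary

A computer fills a volume but sheds heat through a surface, so large computers are limited by cooling. Reversible computers, which never erase information, do better than ordinary ones. They still suffer a kind of friction: the faster a part switches, the more heat each switch releases. This friction has been thought unavoidable, and it implies a speed limit between the area and the volume.

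We show that it can be avoided. The data are spread over blocks of qubits so that the surroundings cannot tell one computation from another, and feel only the ticking of the clock. The clock, in turn, ticks too quickly for the surroundings to absorb energy from it. Such a machine runs for a very long time without correcting errors and releases almost no heat. Apart from logarithmic factors, its speed is proportional to its volume. This is a result of principle rather than an engineering proposal.

## Technical Abstract

Earley has argued that sustained computation, whether classical or quantum, cannot proceed faster than order $\sqrt{AV}$. We disprove this for externally clocked quantum machines. At any fixed temperature we construct a programmable machine of bounded energy density with rate $\Omega(V/\log^{11}V)$, which meets the Margolus–Levitin bound up to logarithms. It uses few-body controls of strength $O(\log^{10}V)$ and makes no measurement before the final read-out. The environment may be any few-body Hamiltonian bath of fixed strength and arbitrary size, and the coupling is never switched off. Starting from thermal equilibrium, the machine runs for a time $V^a$, for any chosen $a\ge1$, with error $O(V^{-a})$ and total heat $O(V)$. The proof uses no master equation. Environments of unbounded bandwidth, such as ideal white noise, are not covered.

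## 1 Introduction

We ask how many logical operations per second a region can sustain when its energy density is bounded and its heat must leave through its surface. Throughout, $\hbar=k_B=1$.

**Area and Volume Bounds.** A system of energy $E$ changes state at a rate $O(E)$ [4], so the computational rate obeys $R_C=O(V)$. The power $P$ crossing the surface is $O(A)$. A machine that pays a fixed entropy for each operation therefore has $R_C=O(A)$.

**The Adiabatic Bound.** Frank [3] showed that reversible machines whose dissipation per operation is proportional to their speed reach $\sqrt{AV}$. Earley [1] argued that nothing does better. For quantum machines, with errors suppressed by the Zeno effect, the bound of [1] has the form

$$R_C\lesssim\frac{\varepsilon}{T}\sqrt{\frac{PE}{T}},\tag{1}$$

where $\varepsilon$ is the energy per computing element and $T$ is the temperature. A later paper [2] gives a general argument for the same law, allowing arbitrary operations on the computer at arbitrary times.

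Exponentially small dissipation is known for isolated switches, but the adiabatic law returned when a bath was attached [5]; see also [6]. Recent work on clocked reversible computing continues to assign each operation a finite-time cost [7].

**Error Suppression and Slow Heating.** Our construction draws on three bodies of work.

- Energy penalties built from quantum codes suppress errors [8–11], and encoded gates can be performed by deforming the penalty [12, 13]. High-order dynamical decoupling is another route to accurate gates [14].
- Rapid periodic driving heats a local system only exponentially slowly [15, 16]. Related expansions describe gapped many-body systems [17–19], and our iteration follows this literature.
- We use known surface-code operations: unitary growth [20], the folded Hadamard gate [21], and the three-dimensional CCZ gate [22] in its cup-product form [23].

The error-suppression results concern accuracy rather than the heat passed to the bath. The heating results concern periodic drives, whereas a computer presents its bath with a changing and generally aperiodic pattern of data.

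**Summary.** The new step is to show that a code can make a universal computation appear periodic to its bath, up to an exponentially small remainder. Slow heating then applies, and the total heat is bounded independently of the number of gates. Section 2 states the result, Section 3 builds the machine, Sections 4–6 prove the result, and Section 7 obtains the scaling law.

## 2 Clocked Machines in a Hamiltonian Environment

**Environment.** The machine has $N$ qubits. The bath has any finite number of finite-dimensional sites. An *interaction* is a sum $F=\sum_ZF_Z$, with $F_Z$ supported on the set of sites $Z$. Its *weight* is the largest $|Z|$ that occurs, and its *strength* is

$$\|F\|_{\rm loc}=\max_x\sum_{Z\ni x}\|F_Z\|.$$

The full Hamiltonian is

$$H(t)=H_C(t)+H_B+W,$$

where the control $H_C$ acts on the machine, $H_B$ acts on the bath, and every term of $W$ touches the machine. We assume only that $H_B$ and $W$ have weight at most $k$ and strength at most $g$.

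The bath may thus be interacting, shared between all the qubits, and far larger than the machine. Since $k$ is arbitrary, it may couple to every operator that appears in the control. The coupling may also vary with the clock, as specified in Section 3. *Heat* is the change in $\langle H_B\rangle$, and *work* is the change in $\langle H\rangle$.

**Computation.** Let $\mathcal C$ be a circuit on $n$ logical qubits with $D$ layers. Each layer consists either of Hadamard gates or of CCZ gates, acting on disjoint qubits. The machine applies $\mathcal C$ repeatedly.

These gates give the Toffoli gate exactly and are universal for quantum computation [24]. In particular, with some constant ancillas, $\mathcal C$ can be the update rule of a universal reversible cellular automaton [25]. The program is then part of the input.

**Theorem.** *Fix $k$, $g$, $T>0$ and $D$. For every sufficiently large integer $m$ and every such $\mathcal C$ there is a machine with $N=O(m^3n)$ qubits and the following control. It has weight bounded by an absolute constant and strength $O(\Delta)$, where $\Delta=O(m^{10}g)$. It does not depend on $H_B$ or $W$. After a stage that loads the input $x\in\{0,1\}^n$, it is periodic with period $\mathcal T=O(1/(m^2g))$.*

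*Start the machine and bath in the Gibbs state of $H(0)$ at temperature $T$, and stop at the time $t$ when $r$ periods are complete. If $N\le2^{m/3}$ and $gt\le2^{m/3}$, then for every environment:*

1. *measuring the qubits and decoding gives the computational-basis distribution of $\mathcal C^r|x\rangle$, to within $O(2^{-m/3})$ in total variation;*
2. *the heat and the work are both $O(\Delta N)$, independently of $r$.*

Implied constants depend only on $k$, $g/T$ and $D$. None depends on the size of the bath.

## 3 A Quiet Architecture

**Steps.** The control is a sequence of steps, each of duration $\tau$. Within a step, a parameter $\theta$ rises from 0 to 1 with $\dot\theta\propto[t(\tau-t)]^{m+1}$, where $t$ is measured from the start of the step. Markov's inequality for polynomials gives

$$|\partial_t^j\theta|\le\omega^j,\qquad\omega=2(2m+3)^2/\tau.$$

A *penalty* $K$ is a sum of commuting projectors. There are two kinds of step.

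- In a *rotation*, $K(t)=e^{-i\theta G}Ke^{i\theta G}$ and $H_C=\Delta K(t)+\dot\theta G$. Here $G=\sum_j\pi(1-U_j)/2$ for commuting self-inverse gates $U_j$, so that $e^{-iG}=\prod_jU_j$.
- In a *reweighting*, $K(t)=(1-\theta)K+\theta K'$ and $H_C=\Delta K(t)$. All projectors of $K$ and $K'$ commute, and $\ker K\subseteq\ker K'$. We set $G=0$. An *idle* step has $K'=K$.

In each step, every projector and gate will act on a bounded number of qubits, and every qubit will meet a bounded number of them. These bounds are absolute constants. Consecutive steps agree on $K$ at their junction, so $K(t)$ and $\dot\theta G$ are $C^m$ functions of time.

We allow $W$ to depend on time if it is $C^m$, obeys $\|\partial_t^jW\|_{\rm loc}\le g\omega^j$ for $j\le m$, is constant during the first step, and shares the period of the control after loading. This covers systematic control errors of strength $g$.

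Let $\chi(t)$ be the state obtained by evolving the ground state of $K(0)$ under $H_C$ alone. Then $K(t)\chi(t)=0$ at all times. The *moving frame* of a step is reached by applying $e^{i\theta G}$. In it $\chi$ is constant, and the control is $\Delta$ times a combination of fixed commuting projectors with coefficients affine in $\theta$.

Passing to this frame enlarges the support of each term of $W$ by a bounded factor. Enlarge that support once more to include every projector that meets it. Let $\kappa=O(k)$, with $\kappa\ge k$, bound the resulting size, and put

$$w=\kappa m,\qquad d=2w+1.$$

**Codes.** Each logical qubit has a *cell*, with one qubit on each edge of the grid $[0,d]^3$. Its code occupies a box $[0,\ell]\times[0,\ell']\times[0,\ell'']$ with $\ell'\ge d-1$. The two faces normal to the first axis are the *ends* of the box.

Edges of the box that do not lie in an end are *active*. All other qubits are pinned to $|0\rangle$ by single-qubit projectors. The checks are the product of $Z$ over the active edges of each square, and the product $X_v$ of $X$ over the edges at each vertex $v$ not in an end. The *standard penalty* is the sum of the pins and of $(1-\text{check})/2$ over all checks.

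The box is simply connected, so a configuration satisfying the square checks has the form $\delta\phi$. Here $\phi$ assigns bits to vertices, is constant on each end, and $\delta\phi(uv)=\phi(u)+\phi(v)$ modulo 2. The code states are therefore

$$|\bar x\rangle\propto\sum_\phi|\delta\phi\rangle,\qquad\phi=0\text{ on one end},\quad\phi=x\text{ on the other}.$$

A logical bit flip must meet every straight line between the ends, and there are at least $d$ such lines. A logical phase flip must contain a path between the ends, of length at least $\ell$. For $\ell=d$ the distance is thus at least $d$.

**Growing and Shrinking.** A box grows by one layer as follows.

- To increase $\ell'$ or $\ell''$, put the new active edges normal to the layer in $|+\rangle$. Then add onto each active edge within the new layer, by CNOT gates, the other edges of the square joining it to the old box.
- To increase $\ell$, put the new edges along the first axis in $|+\rangle$. Each meets the old end at a vertex $v$. Apply a CNOT from it onto every other edge of the box at $v$.

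In both cases $\phi$ becomes uniformly random on the new free vertices, so $|\bar x\rangle$ is preserved. Controls and targets are disjoint, so the CNOT gates commute.

Growth therefore takes two rotations, one for the Hadamard gates and one for the CNOT gates, followed by a reweighting to the new standard penalty. That reweighting is legitimate because both penalties come from generators of the same stabiliser group. To shrink, apply the same CNOT gates, reweight, and return the freed qubits to $|0\rangle$.

**Hadamard Gate.** Between gates, each cell holds the planar code $(\ell,\ell',\ell'')=(d,d-1,0)$. The reflection $(y_1,y_2)\mapsto(y_2+\frac12,y_1-\frac12)$ permutes the midpoints of its active edges. It exchanges vertex checks with square checks, and exchanges the supports of the two logical operators. A rotation applying Hadamard gates to the active edges, followed by one applying the SWAP gates of this reflection, performs the logical Hadamard gate.

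**CCZ Gate.** Grow three cells to $(d,d,d)$. Identify their cubes so that the ends of the $i$th code are normal to the $i$th axis, and write $a,b,c$ for their edge configurations. Apply the phase $(-1)^\Phi$, where

$$\Phi=\int a\cup b\cup c=\sum a(e_1)\,b(e_2)\,c(e_3).$$

The sum runs over the six monotone paths $e_1e_2e_3$ across each unit cube, and inactive edges have value zero. This is one layer of commuting CCZ gates.

The check $X_v$ of the first code sends $a$ to $a+\delta1_v$. By the Leibniz rule for the cup product, $\Phi$ changes by

$$\int_{\text{boundary}}1_v\cup b\cup c+\int1_v\cup(\delta b\cup c+b\cup\delta c)\pmod 2.$$

The boundary term vanishes, because one of its three factors is zero on each face of the cube. The other term vanishes if the square checks hold on the unit cubes containing $v$. The same reasoning applies to the other two codes.

Let $\Lambda_v$ project onto the satisfaction of those square checks in all three codes. Before applying the gate, reweight each vertex term to $\Lambda_v(1-X_v)/2$. The modified penalty has the same kernel, and the gate leaves it invariant.

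On code states we may now evaluate $\Phi$ on any representatives. Take $\phi$ for the $i$th code to equal $x_i$ on its far end and zero elsewhere. Only one path, in the far corner cube, can contribute, and $\Phi=x_1x_2x_3$. This is the logical CCZ gate. Finally, reweight back and shrink the cells.

**Schedule.** Initially every qubit is pinned. In each cell, the $d$ active edges of the box $(1,d-1,0)$ are pinned to that cell's input bit. Idle for one step, reweight to the standard penalty of this box, and grow it to $(d,d-1,0)$. This completes loading.

Each subsequent period executes the layers of $\mathcal C$ and ends with an idle step. Loading and each period take $O(m)$ steps, and $N=3d(d+1)^2n$. We choose $\tau=c/(m^3g)$ for a small constant $c$, so that $\mathcal T=O(c/(m^2g))$.

**What the Environment Can See.** In the moving frame of any step, and for any operator $F$ on at most $w$ machine qubits,

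$$F\chi-\langle\chi|F|\chi\rangle\,\chi\quad\text{lies in the spectral subspace }K(t)\ge1.\tag{2}$$

*Moreover, after loading, $\langle\chi|F|\chi\rangle$ does not depend on the logical state.*

It suffices to check this for a Pauli operator $F$. Use the code $\ker K$ in a rotation and $\ker K'$ in a reweighting. If $F$ anticommutes with a stabiliser, then $F\chi$ lies in the orthogonal complement of the code, where $K(t)\ge1$.

Otherwise $F$ is too small to contain a logical bit flip. During loading, $\chi$ is a logical basis state, so $F$ multiplies it by a phase. After loading, $F$ is also too small to contain a logical phase flip, so it acts as a scalar on the entire code.

## 4 Dynamics I: Hiding the Data

**An Iteration Lemma.** Define

$$\|F\|_*=\max\Big(\|F\|_{\rm loc},\ \frac1N\sum_Z\|F_Z\|\Big),\qquad|F|_q=\sup_t\sum_{j=0}^q\frac{\lambda^j}{j!}\|\partial_t^jF\|_*,$$

where $\lambda\ge0$ is a parameter. The operator norm of $F$ is at most $N\|F\|_*$. For interactions of weights $w_1$ and $w_2$, counting overlapping terms gives

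$$\|[F,F']\|_*\le2(w_1+w_2)\|F\|_*\|F'\|_{\rm loc}.\tag{3}$$

By the product rule, the corresponding bound holds for $|\cdot|_q$. For $\lambda>0$ we also have $|\partial_tF|_{q-1}\le(q/\lambda)|F|_q$.

**Lemma.** *Let $H=H_0+H_B+W$, where $H_B$ is static, $H_B$ and $W$ have weight at most $\kappa$, $\|H_B\|_{\rm loc}\le g_0$ and $|W|_m\le g_0$. Put $w=\kappa m$ and $\mathcal LS=i[S,H_0]-\partial_tS$.*

*Consider a class of interactions that contains $H_B$ and $W$ and is closed under linear combinations and commutators. Suppose linear maps $\mathcal S,\mathcal D,\mathcal E$ send its members of weight at most $w$ back into the class, preserving Hermiticity and not enlarging supports. Suppose also that*

$$\mathcal L\mathcal SF=\mathcal DF-F+\mathcal EF,$$

$$|\mathcal SF|_q\le s|F|_q,\qquad|\mathcal DF|_q\le b|F|_q,\qquad|\mathcal EF|_{q-1}\le\tfrac18|F|_q\qquad(1\le q\le m),$$

*with $b\ge1$ and $wsbg_0\le1/300$.*

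*Then there are Hermitian $F_1,\dots,F_m$, with $F_j$ of weight at most $\kappa j$ and $\sum_j2^j|F_j|_{m+1-j}\le4g_0$, having the following property. If $S=\sum_j\mathcal SF_j$ and $\psi$ evolves under $H$, then $e^{iS}\psi$ evolves under*

$$H_0+H_B+\sum_{j=1}^m\mathcal DF_j+\mathcal R,\qquad\|\mathcal R\|\le2^{-m}g_0N.\tag{4}$$

*The $F_j$ are built from $H_B$ and $W$ by sums, commutators and the three maps.*

The proof is in Appendix A.

**Filtering Out Excitations.** We apply the lemma in the moving frame of each step, with $H_0=\Delta K(t)$. Call a term $F_Z$ *adapted* if it commutes with every projector of the step whose support is not contained in $Z$; this is the "strong support" of [18]. The terms of $H_B$ are adapted, and so are those of $W$ with their enlarged supports. Commutators of adapted terms are adapted to the union of their supports.

For an adapted term,

$$\alpha_v(F_Z):=e^{ivK}F_Ze^{-ivK}=e^{ivK_Z}F_Ze^{-ivK_Z},$$

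where $K_Z$ collects the terms of $K$ inside $Z$. The result is again adapted to $Z$.

Take the probability density

$$f(u)=c_m\left(\frac{\sin(u/2m)}{u/2m}\right)^{2m}.$$

The bracketed power is at least $\frac12$ on $[-1,1]$, so $c_m\le1$. The Fourier transform $\hat f$ is a $2m$-fold convolution of boxes of half-width $1/2m$. Hence $\hat f(0)=1$, and $\hat f$ vanishes outside $(-1,1)$. Define

$$\mathcal DF=\int f(u)\,\alpha_u(F)\,du,\qquad\mathcal IF=\int f(u)\int_0^u\alpha_v(F)\,dv\,du.$$

Then $i[K,\mathcal IF]=\mathcal DF-F$. The identity required by the lemma follows with

$$\mathcal S=-\mathcal I/\Delta,\qquad\mathcal E=\partial_t\mathcal I/\Delta.$$

**Estimates.** Take $\lambda=c'/(m^2\omega)$ for a small constant $c'$, so that $1/\lambda=O(m^7g)$. Put

$$\eta=\sum_{j\ge1}\frac{\lambda^j}{j!}\sup|\partial_t^j\theta|\le\frac{2c'}{m^2}.$$

Conjugating a term of $W$ by $e^{i\theta G}$ multiplies its derivative norm by $e^{O(k\eta)}$. Each site belongs to the enlarged supports of terms of total norm $O(g)$. Thus $|W|_m\le g_0$ for some $g_0=O(g)$, which we take to be at least $g$. The ratio $g_0/g$ depends only on $k$.

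Near any time $t_0$ we have $K_Z(t)=K_Z(t_0)+(\theta(t)-\theta(t_0))B_Z$. The two terms commute, and $\|B_Z\|=O(w)$ when $|Z|\le w$. Choose $c'$ so that $2\eta\|B_Z\|\le1/(2m)$. Only the first $q$ powers of $\theta(t)-\theta(t_0)$ contribute to derivatives of order at most $q$ at $t_0$. Hence $\alpha_v$ multiplies $|\cdot|_q$ by at most

$$\sum_{j\le q}\frac{(|v|/2m)^j}{j!}\le e\max(1,|v|/2m)^m.$$

Since $f(u)\le\min(1,2m/|u|)^{2m}$, both $\mathcal D$ and $\mathcal I$ have norm at most

$$b=e\int(1+|u|)\min(1,2m/|u|)^m\,du=O(m^2).$$

We may therefore take $s=b/\Delta$. The remaining hypotheses read $\Delta\ge8mb/\lambda$ and $\Delta\ge300wb^2g_0$. Both hold when $\Delta$ is a sufficiently large multiple of $m^{10}g$.

**Joining the Steps.** In the laboratory frame, $\mathcal D$ and $\mathcal I$ are given by the same formulae, while $\partial_t$ becomes $\partial_t+i[\dot\theta G,\cdot\,]$. These maps depend only on the operators involved, and not on their decomposition into terms. The recursion thus defines $F_j\in C^{m+1-j}$ across the whole schedule, and $S$ is $C^1$ at the junctions. It is also local in time, so the $F_j$ are periodic after loading.

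**The Drive Felt by the Bath.** Let $\xi$ be any bath vector. Using $K\chi=0$ and then (2),

$$(\mathcal DF_j)(\chi\otimes\xi)=\hat f(K)F_j(\chi\otimes\xi)=\chi\otimes\langle\chi|F_j|\chi\rangle\,\xi.$$

Without $\mathcal R$, the Hamiltonian (4) therefore has the exact solution $\chi(t)\otimes u(t)\xi$, where $u$ is generated by

$$h(t)=H_B+\sum_j\langle\chi(t)|F_j(t)|\chi(t)\rangle.\tag{5}$$

The interaction $h-H_B$ has weight at most $w$, and $\|h-H_B\|_*\le2g_0$. After loading, the expectations in (5) do not depend on the logical state. **Consequently $h(t)$ is periodic, even though $\chi(t)$ need not repeat.**

## 5 Dynamics II: Hiding the Clock

Apply the lemma again, now to the bath Hamiltonian $h(t)$ after loading. Take $H_0=0$, $\lambda=0$ and perturbation $h-H_B$, with $(\kappa,g_0)$ replaced by $(w,2g_0)$. On periodic interactions define

$$\mathcal DF=\frac1{\mathcal T}\int_0^{\mathcal T}F\,dt,\qquad\mathcal SF=\int_0^t(F-\mathcal DF)\,dt',\qquad\mathcal E=0.$$

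Here $b=1$ and $s=2\mathcal T$. The smallness condition becomes $4\kappa m^2\mathcal Tg_0\le1/300$, which fixes the constant $c$ in $\tau$.

The new dressing vanishes at every period boundary. There is thus a static bath Hamiltonian $H_*$ with

$$\|H_*-H_B\|\le4g_0N,\qquad\|u(t)-e^{-ir\mathcal TH_*}u_{\rm load}\|\le2^{1-m}g_0Nt,\tag{6}$$

where $u_{\rm load}$ is the value of $u$ at the end of loading.

Let $U$ be the exact propagator of the run and $U_C$ that of the control alone. With $S$ the dressing from Section 4, define

$$\tilde U=e^{-iS(t)}\big(U_C\otimes e^{-ir\mathcal TH_*}u_{\rm load}\big)e^{iS(0)}.$$

Write $\Pi_0=|\chi(0)\rangle\langle\chi(0)|\otimes1$. Duhamel's formula applied to (4), together with (6), gives

$$\|(U-\tilde U)e^{-iS(0)}\Pi_0\|\le3\cdot2^{-m}g_0Nt=O(2^{-m/3}).\tag{7}$$

## 6 Start-up, Read-out and Heat

**Starting from Equilibrium.** The first step is static, and its penalty is a sum of single-qubit projectors $K=\sum_in_i$. Hence

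$$e^{iS(0)}H(0)e^{-iS(0)}=H'+\mathcal R,\qquad H'=\Delta K+J,\qquad J=H_B+\sum_j\mathcal DF_j.$$

The interaction $J$ has weight at most $w$ and strength at most $3g_0$. Each $J_Z$ commutes with $K_Z$, because $\hat f$ vanishes at the non-zero integers.

Put $\beta=1/T$. In the Gibbs state of $H'$, every operator $L$ obeys the energy–entropy inequality [26]

$$\beta\langle L^\dagger[H',L]\rangle\ge\langle L^\dagger L\rangle\ln\frac{\langle L^\dagger L\rangle}{\langle LL^\dagger\rangle}.$$

Apply it to the lowering operators $L_i$, for which $L_i^\dagger L_i=n_i$. For $i\in Z$, the operator $L_i^\dagger[J_Z,L_i]$ commutes with $K_Z$ and has range in $K_Z\ge1$. Its expectation is therefore at most $2\|J_Z\|\langle K_Z\rangle$ in magnitude. Summing over $i$ and using the log-sum inequality gives

$$\beta(-\Delta+6wg_0)\langle K\rangle\ge\langle K\rangle\ln(\langle K\rangle/N).$$

It follows that $\langle K\rangle\le Ne^{-\beta\Delta/2}$.

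The Gibbs states $\gamma'$ of $H'$ and $\gamma''$ of $H'+\mathcal R$ are close. Their two relative entropies sum to $\beta\operatorname{tr}[(\gamma'-\gamma'')\mathcal R]$, so Pinsker's inequality gives $\|\gamma'-\gamma''\|_1\le\beta\|\mathcal R\|$. Thus $\operatorname{tr}[(1-\Pi_0)\gamma'']=O(N2^{-m})$.

Write the true initial state as a mixture of eigenvectors $\psi$ of $H(0)$, and put

$$\delta_\psi=\|(U-\tilde U)\psi\|+\|(1-\Pi_0)e^{iS(0)}\psi\|.$$

By (7) and the Cauchy–Schwarz inequality, the thermal average of this quantity satisfies

$$\overline{\delta_\psi}=O\big(2^{-m/3}+\sqrt{N2^{-m}}\big)=O(2^{-m/3}).\tag{8}$$

**Read-out.** To read a cell, measure its active qubits in the $Z$ basis and decode to a nearest configuration $\delta\phi$. This defines an observable $M$ with values $\pm1$, acting on at most $2d^2$ qubits. Let $\Pi$ project onto the joint code space. Errors of weight at most $w<d/2$ are corrected, so $MB\Pi=BM\Pi$ for every $B$ of that weight.

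Expand $e^{iS}Me^{-iS}-M$ in nested commutators of the terms of $S$ at the final time, counting $\mathcal SF_j$ as having order $j$. A commutator of total order at most $m$ involves terms of total weight at most $w$. When it acts on $\Pi$, we can move $M$ to the right of all those terms, and the commutator vanishes.

For the remaining commutators, the support after $i-1$ nestings has size at most $2d^2i$. A $j$-fold nesting therefore costs at most $j!\,(4d^2)^j$ times the strengths involved. Using $\sum_j2^j\|\mathcal SF_j\|_{\rm loc}\le4sg_0$, we obtain

$$\|(e^{iS}Me^{-iS}-M)\Pi\|\le2^{-m}\sum_{j\ge1}(16d^2sg_0)^j\le2^{-m},$$

since $d^2sg_0=O(m^{-6})$.

Each $M$ preserves the code space. Replacing the dressed measurements by undressed ones, one cell at a time, thus changes the joint distribution by $O(n2^{-m})$. By (7) and (8), the final state is, up to average error $O(2^{-m/3})$, of the form $e^{-iS}(\chi(t)\otimes\xi)$. Since $\chi(t)$ encodes $\mathcal C^r|x\rangle$, this proves part 1 of the theorem.

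**Heat.** Closeness of states does not by itself control the energy of an arbitrarily large bath, so we also use commutators. From (3),

$$\|[H_B,U]\|\le\int\|[H_B,W]\|\,dt=O(g^2Nt).$$

In contrast, $\|[H_B,\tilde U]\|=O(gN)$, as we check one factor at a time.

- Each dressing contributes at most $\|[H_B,S]\|=O(wsg_0\,gN)=O(gN)$.
- The control $U_C$ commutes with $H_B$.
- The factor $e^{-ir\mathcal TH_*}$ contributes at most $2\|H_B-H_*\|\le8g_0N$.
- Loading lasts for a time $O(m\tau)$ and contributes $O(m\tau\,wg_0\,gN)=O(gN)$.

Let $H(0)\psi=e\psi$. Then $\|(H_B-e)\psi\|\le\|H_C(0)+W(0)\|=O(\Delta N)$. Splitting $U\psi=\tilde U\psi+(U-\tilde U)\psi$ on one side of the inner product gives

$$\begin{aligned}|\langle U\psi|(H_B-e)|U\psi\rangle|&\le\|(H_B-e)\tilde U\psi\|+\delta_\psi\|(H_B-e)U\psi\|\\&=O(\Delta N)+\delta_\psi\,O(\Delta N+g^2Nt).\end{aligned}$$

Now average over $\psi$, using (8) and $gt\le2^{m/3}$. The initial value of $\langle H_B-e\rangle$ is also $O(\Delta N)$, so the heat is $O(\Delta N)$. The work differs from the heat only by the change in $\langle H_C+W\rangle$, which is $O(\Delta N)$. This completes the proof of the theorem. ∎

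## 7 Performance at Scale

Measure volume in units such that each unit can hold one qubit and an energy of order $g$. Fix any $a\ge1$, and choose

$$m=3\lceil a\log_2V\rceil,\qquad n=\lfloor c''V/m^{13}\rfloor,$$

with $c''$ a small constant. Then $N\le V\le2^{m/3}$, and the control energy is $O(\Delta N)=O(gV)$. The mean energy density is therefore bounded.

Let $\mathcal C$ be a cellular automaton update with $\Theta(n)$ gates, and run it for a time of order $V^a/g$. The output is correct up to error $O(V^{-a})$. The heat and work for the entire run are $O(gV)$, which a bounded surface flux can carry in a vanishing fraction of the running time. The rate of logical gates is $\Omega(n/\mathcal T)$. The rate and the amortised power thus satisfy

$$\boxed{\,R_C=\Omega\!\left(\frac{gV}{\log^{11}V}\right),\qquad P=O\big(g^2V^{1-a}\big).\,}$$

Already for $a=1$, the power is bounded independently of the size of the machine. The entropy produced per gate is $O(V^{-a}\log^{11}V)$.

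This violates (1) even when its prefactor is retained. With $\varepsilon=O(\Delta)$, the right-hand side of (1) is only $O(V^{1-a/2}\log^{10}V)$. Together with the Margolus–Levitin bound, our result shows that the optimal sustained rate in this setting is $V^{1-o(1)}$.

## 8 Discussion

**Why the Adiabatic Bound Fails.** The quantum arguments of [1, 2] expand the evolution over a short interval, measure the amplitude that has left the valid subspace, and pay to correct it. Our machine also has amplitude outside that subspace, but never measures it during the run. That amplitude is the coherent dressing $e^{-iS}$, which does not accumulate. The classical arguments assume that the environment drags on the computational coordinate or drives its transitions. Here, by (2), no few-body coupling has access to that coordinate.

**Growth of the Design.** The penalty strength and the code distance grow polylogarithmically with $V$. The Zeno optimum of [1] also changes with size, and much more quickly: about $\sqrt{AV}$ elements share a total measurement rate of order $V$, so each is measured at a rate of order $\sqrt{V/A}$. We do not show that a design with all parameters fixed can beat $\sqrt{AV}$ asymptotically. Whether some growth of $\Delta$ is necessary remains open, and we have not optimised the exponents 10 and 11.

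**Limits of the Model.** Bounded local strength gives the bath a finite response time, as any use of the Zeno effect requires. A prescribed white-noise error rate lies outside the theorem. So do Brownian machines, and we do not dispute the bound of [1] for them.

As in clocked adiabatic logic, the clock is external. We count the work it does on the machine and bath, but not losses in generating its signal. Bounded control errors are allowed if they are periodic or are produced by the bath; externally imposed aperiodic jitter is not. The control terms have large constant weight and polylogarithmic range, and the model is non-relativistic.

**Repeated Runs.** The theorem describes one run, of any prescribed polynomial length. We do not model the preparation of the equilibrium state for the next run. Any preparation whose duration and cost are bounded by a fixed polynomial in $V$ is amortised away by increasing $a$.

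## 9 Conclusion

The $\sqrt{AV}$ law is not a universal limit on computation at finite temperature. A clocked machine can hide its data from a Hamiltonian environment and run its clock too quickly to heat that environment. It then sustains $V/\operatorname{polylog}V$ logical operations per unit time, at bounded energy density and with negligible amortised power. The main remaining question is whether a fully autonomous machine can do the same.

## A Proof of the Iteration Lemma

For Hermitian $S$, the vector $e^{iS}\psi$ evolves under $e^{iS}He^{-iS}+i(\partial_te^{iS})e^{-iS}$. This equals

$$H_0+H_B+W+\mathcal LS+\sum_{p\ge1}(i\operatorname{ad}_S)^p\left[\frac{H_B+W}{p!}+\frac{\mathcal LS}{(p+1)!}\right].\tag{9}$$

**Recursion.** With the convention $F_0=F_{m+1}=0$, put

$$S_j=\mathcal SF_j,\qquad T_j=\mathcal DF_j-F_j+\mathcal EF_{j-1}.$$

Then $\mathcal LS=\sum_{j=1}^{m+1}T_j$. Assign order 1 to $H_B+W$ and order $j$ to $S_j$ and $T_j$, and let orders add under commutation. Let $C_j$ be the order-$j$ part of the last sum in (9). It involves only those $F_i$ with $i<j$, so we may define

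$$F_1=W,\qquad F_j=C_j+\mathcal EF_{j-1}\quad(2\le j\le m).$$

The order-1 part of (9) is now $H_B+\mathcal DF_1$, and the order-$j$ part is $\mathcal DF_j$ for $2\le j\le m$. This gives (4) with

$$\mathcal R=\mathcal EF_m+\sum_{j>m}C_j.$$

By induction, $F_j$ has weight at most $\kappa j$.

**Bounds.** Let $Y_l=\sum_{j\le l}2^j|F_j|_{m+1-j}$, so that $Y_1\le2g_0$. Suppose that $Y_l\le4g_0$.

Weight each term of order $j$ by $2^j$. The $S_j$ built from $F_1,\dots,F_l$ then have total norm at most $4sg_0$. The corresponding parts of the $T_j$ have total norm at most $(b+\frac54)Y_l\le9bg_0$. The term $H_B+W$ contributes at most $4g_0$, where (3) requires only the local norm of $H_B$.

Every factor has weight at most $w$, so by (3) a $p$-fold nested commutator costs at most $(2w)^p(p+1)!$. Put $\sigma=8wsg_0\le\frac14$. Then

$$\sum_j2^j|C_j|\le\sum_{p\ge1}\sigma^p\big[4(p+1)g_0+9bg_0\big]\le34b\sigma g_0\le g_0.\tag{10}$$

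For $l<m$, this bound applies to the sum over $j\le l+1$, with $C_j$ measured in $|\cdot|_{m+1-j}$. It gives

$$Y_{l+1}\le2g_0+\tfrac14Y_l+g_0\le4g_0,$$

which closes the induction.

For $l=m$, the bound (10) applies to all $j$ in the norm $|\cdot|_0$. Therefore

$$|\mathcal R|_0\le\tfrac18\,2^{-m}\,4g_0+2^{-m-1}g_0=2^{-m}g_0.$$

Multiplying by $N$ bounds the operator norm. ∎
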